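\documentclass[oneside,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\dd}{\mathrm d}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\diag}{\operatorname{diag}}
\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}\newtheorem{defin}[teo]{Definition}
\theoremstyle{remark}\newtheorem{rem}[teo]{Remark}

\title{On Conjugate Points along Almost Every semi-Riemannian Geodesic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Piccione and Tausk showed in \cite{PT} that an arbitrary compact set can be the
set of conjugate instants of one spacelike Lorentzian geodesic. We determine when
conjugate points can accumulate along a set of geodesics of positive measure. In
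every smooth semi-Riemannian manifold of dimension at most four, the Jacobian of
the exponential map vanishes only to finite order on the tangent bundle, and
conjugate points are isolated along almost every geodesic. This fails in every
indefinite signature of dimension at least five: for any compact $F\subset\R$
there is a metric with an open set of geodesics, each of which has an affine copy
of $F$ as its set of conjugate instants.
\end{abstract}

\maketitle

\section{Introduction}

Conjugate points are isolated along Riemannian geodesics and along causal
Lorentzian geodesics \cite{BEE}. For spacelike geodesics this is false. Helfer
\cite{Hel} found one with a segment of conjugate points, and Piccione and Tausk
\cite{PT} proved that every compact subset of $\left]a,b\right]$ is the set of
conjugate instants of a spacelike geodesic $\gamma:[a,b]\to M$ in some Lorentzian
three-manifold. Later work has dealt with the difficulty in several ways. One can
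impose conditions on the conjugate points, as in \cite{MPT} and in Szeghy's
extension \cite{Sz} of Warner's description \cite{War} of the conjugate locus.
One can assume analyticity \cite{GPP}, or perturb the metric \cite{BJP}. One can
also replace the count of conjugate points by a topological index \cite{MPP,JP}.

In the examples of Helfer and of Piccione and Tausk the metric is built around a
single geodesic. They leave open how common the phenomenon can be in a given
smooth manifold: \emph{are conjugate points isolated along almost every
geodesic?} Sard's theorem does not decide this. It says that almost no pair of
points is conjugate, but it allows an open set of geodesic segments to have their
endpoints in a null set of pairs.

In this paper we answer the question in every signature. In dimension at most
four, and so for every smooth four-dimensional spacetime, the answer is yes. The
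Jacobian of the exponential map has no zero of infinite order on $TM$
(Theorem~\ref{thm:FINITE}), and the geodesics along which conjugate points
accumulate form a set of Hausdorff codimension at least one
(Theorem~\ref{thm:AE}). In every indefinite signature of dimension at least five
the answer is no. After a $C^1$-small local change of any such metric, there is
an open set of geodesics each of which has an affine copy of a prescribed compact
set as its set of conjugate instants (Theorem~\ref{thm:OPEN}). In particular, the
conjugate vectors can fill an open subset of $TM$. The same construction shows
that the bound on the codimension is sharp in dimensions three and four.

Both results come from the equation
\begin{equation}\label{eq:main}
w^T\big(A(\lambda)-B(\nu)\big)^{-1}w=\lambda-\nu,
\end{equation}
where $w$ is a fixed vector and $A,B$ are curves of symmetric matrices of order
$\dim M-2$ with nondegenerate derivatives. In dimension four, a zero of infinite
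order singles out two auxiliary \emph{lightlike} geodesics, whose Jacobi fields
give a solution of \eqref{eq:main}. We show that no solution exists in order two.
In order three there is an explicit solution. It describes two plane waves, and
the main work is to join them so that an open set of geodesics is scattered in an
exactly prescribed way, with no new conjugate points.

The curve of Lagrangians attached to a geodesic is taken from \cite{PT}; it is
the Jacobi curve of \cite{AZ}. The special focusing properties of plane waves go
back to Penrose \cite{Pen}. Burago and Ivanov \cite{BI} realize prescribed
perturbations of scattering maps by Finsler metrics. We need quadratic metrics,
and use instead the classical recovery of a potential from its period function
\cite[\S12]{LL}.

\section{The symplectic setup}\label{sec:setup}

Let $(M,g)$ be a semi-Riemannian manifold of class $C^\infty$ and dimension $n$.
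Signature $(a,b)$ means $a$ positive and $b$ negative squares, and $b$ is the
index. For $v\in T_xM$ we write $\gamma_v(t)=\exp_x(tv)$, and we denote by $D(v)$
the Jacobian determinant of $\exp_x$ at $v$ in local coordinates. Thus $D$ is
defined on an open subset of $TM$, up to a nowhere vanishing smooth factor. We
call $v$ a \emph{conjugate vector} if $D(v)=0$, and $t>0$ a \emph{conjugate
instant} of $\gamma_v$ if $D(tv)=0$. A function is \emph{flat} at a point if its
Taylor series there is zero.

Let $c$ be a nonconstant geodesic. Its \emph{screen}
$S_t=\dot c(t)^\perp/(\dot c(t)^\perp\cap\R\dot c(t))$ inherits a nondegenerate
metric. The dimension $m$ of the screen is $n-2$ if $c$ is lightlike and $n-1$
otherwise. Let $\mathcal J(c)$ be the space of Jacobi fields orthogonal to
$\dot c$, modulo those among them which are tangent to $c$. It has dimension $2m$
and carries the symplectic form
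\[\omega(J_1,J_2)=g(J_1',J_2)-g(J_1,J_2').\]
The subspace $\xi(t)=\{J:J(t)=0\text{ in }S_t\}$ is Lagrangian, and
$J\mapsto J'(t)$ identifies it with $S_t$.

Take linear coordinates $(q,p)$ on $\mathcal J(c)$ in which
$\omega((q_1,p_1),(q_2,p_2))=p_1\cdot q_2-q_1\cdot p_2$ and $\xi(t)$ is the graph
$p=A(t)q$ of a symmetric matrix. For $J_t=(q,A(t)q)$, differentiation of
$J_t(t)=0$ gives
\begin{equation}\label{eq:der}
q^TA'(t)q=-\omega(J_t,\partial_tJ_t)=g\big(J_t'(t),J_t'(t)\big).
\end{equation}
In particular $A'(t)$ is nondegenerate, as observed in \cite{PT}.

When $D$ is assumed flat at a point, we replace every smooth object by its Taylor
series at the relevant base point, and call the result \emph{formal}. Identities
are then identities of power series, and $D=0$. We use the inverse function
theorem, the constant rank theorem and the existence and uniqueness of flows, all
of which hold for formal power series.

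\begin{lem}\label{thm:one}
Assume that $n\le4$ and that $D$ is flat at $v_0\in T_{x_0}M$. Then $n=4$,
$g(v_0,v_0)\ne0$, and $\dd\exp_{x_0}(v_0)$ has a one-dimensional kernel. Moreover,
along $\gamma_{v_0}$, if $J_t\in\xi(0)\cap\xi(t)$ is a formal family at $t=1$ with
$J_1\ne0$, then $\partial_tJ_t|_{t=1}\notin\R J_1$.
\end{lem}
\begin{proof}
Clearly $v_0\ne0$. Put $\gamma=\gamma_{v_0}$. Choose coordinates in which
$\xi(s)$ is the graph of $\alpha(s)$ for $s$ near $0$, and $\xi(t)$ is the graph
of $\beta(t)$ for $t$ near $1$. Set $N(s,t)=\beta(t)-\alpha(s)$. Up to a
nonvanishing factor, $\det N(s,t)$ equals $D((t-s)\dot\gamma(s))$. Hence
$\det N=0$ formally at $(0,1)$.

The space $K=\ker N(0,1)$ is isomorphic to $\ker\dd\exp_{x_0}(v_0)$; let $d\ge1$
be its dimension. We have $d<m$, because otherwise
$\det N(0,t)=(t-1)^m\det\beta'(1)+\cdots$. As $m\le3$, either $d=1$ or
$(m,d)=(3,2)$.

We claim that there is a formal vector $e(s,t)$ with $Ne=0$ and $e(0,1)\ne0$. It
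suffices to find one for the Schur complement of an invertible block of order
$m-d$ in $N$. This is a symmetric matrix of order $d$ with zero determinant, so
the case $d=1$ is clear. If $d=2$, write it as
$\left(\begin{smallmatrix}a&b\\b&c\end{smallmatrix}\right)$. It vanishes at
$(0,1)$, and its $t$-derivative there is $\beta'(1)|_K$. This is nonzero, since a
nondegenerate form in three variables has no isotropic plane. We may therefore
assume that $a$ has nonzero linear part. Then $a$ is prime in the ring of formal
series, and $ac=b^2$ gives $b=ab_1$. The vector $(-b_1,1)$ proves the claim.

Differentiation of $Ne=0$ gives
\[Ne_s=\alpha'e,\qquad Ne_t=-\beta'e.\]
The first equation implies $e^T\alpha'e=0$, and differentiating this in $t$ gives
$e^T\alpha'e_t=0$. Suppose that $d=m-1$. At $(0,1)$ the image of $N$ is then
spanned by $\alpha'e$, so $e_t\in K$ and $\beta'e=0$, which is impossible. Hence
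$(m,d)=(3,1)$, and the first assertion follows.

Finally, if $q(t)$ is the coordinate of $J_t$, then $N(0,t)q(t)=0$. Thus
$N(0,1)q'(1)=-\beta'(1)q(1)\ne0$, and $q'(1)\notin\R q(1)$.
\end{proof}

\section{Distribution of conjugate points in dimension at most four}

We begin by showing that \eqref{eq:main} has no solution in order two.

\begin{lem}\label{thm:algebra}
Let $A(\lambda)$ and $B(\nu)$ be symmetric $2\times2$ matrices with entries in
$\C[[\lambda-\lambda_0]]$ and $\C[[\nu-\nu_0]]$ respectively. If
\begin{equation}\label{eq:two}
(\lambda-\nu)\det(A-B)=(A-B)_{22},
\end{equation}
then $\det A'=0$ or $\det B'=0$.
\end{lem}
\begin{proof}
Write $A=\left(\begin{smallmatrix}a_1&a_2\\a_2&a_3\end{smallmatrix}\right)$,
$B=\left(\begin{smallmatrix}b_1&b_2\\b_2&b_3\end{smallmatrix}\right)$ and
$\Delta=\det(A-B)=\sum_j\delta_j(\lambda)(\nu-\nu_0)^j$. Let $\mathbb K$ be the
fraction field of $\C[[\lambda-\lambda_0]]$.

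We first argue as in Kronecker's criterion for rationality. Since $\Delta$ is a
finite sum of products of a series in $\lambda$ and a series in $\nu$, the
$\delta_j$ span a finite-dimensional space. By \eqref{eq:two} and induction,
$\delta_j-a_3(\lambda-\nu_0)^{-j-1}\in\mathbb K$ is a rational function. A
nontrivial linear relation among the $\delta_j$ shows that $a_3$ is rational, and
then so are all the $\delta_j$. The same holds with the variables exchanged. In an
expression $\Delta=\sum\alpha_i(\lambda)\beta_i(\nu)$ of minimal length, each
$\alpha_i$ is a linear combination of the $\delta_j$. So the $\alpha_i$, and
likewise the $\beta_i$, are rational, and $\Delta$ has no pole along
$\lambda=\nu$. Consequently $a_3=f(\lambda)$ and $b_3=f(\nu)$ for a single
rational function $f$, and
\begin{equation}\label{eq:bez}
\Delta=(a_1-b_1)\big(f(\lambda)-f(\nu)\big)-(a_2-b_2)^2
=\frac{f(\lambda)-f(\nu)}{\lambda-\nu}.
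\end{equation}
If $f$ is constant then so is $a_2$, and $\det A'=0$. Otherwise
\begin{equation}\label{eq:sep}
a_1(\lambda)-b_1(\nu)=\frac1{\lambda-\nu}
+\frac{\big(a_2(\lambda)-b_2(\nu)\big)^2}{f(\lambda)-f(\nu)}.
\end{equation}

Suppose that $b_2\in\operatorname{span}\{1,f\}$. We may subtract the same constant
matrix from $A$ and $B$, and replace them by $T^TAT$ and $T^TBT$ with
$T=\left(\begin{smallmatrix}1&0\\\kappa&1\end{smallmatrix}\right)$. Neither the
hypothesis nor the conclusion changes, so we may assume $b_2=0$. By
\eqref{eq:sep}, $Rb_1$ is a polynomial in $\nu$ for some nonzero
$R\in\mathbb K[\nu]$. Applying a $\C$-linear functional on $\mathbb K$ to the
coefficients, we get $b_1\in\C(\nu)$. The right-hand side of \eqref{eq:sep}, as an
element of $\mathbb K(\nu)$, has no pole in $\C\cup\{\infty\}$, because $\lambda$
and $f(\lambda)$ lie in $\mathbb K\setminus\C$. Hence $b_1$ is constant and
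$\det B'=0$. By symmetry, $a_2\in\operatorname{span}\{1,f\}$ implies $\det A'=0$.

It remains to exclude the case where neither $a_2$ nor $b_2$ lies in
$\operatorname{span}\{1,f\}$. Choose a finite linear combination $\Lambda$ of
Taylor coefficients in $\nu$ with $\Lambda1=\Lambda f=0$ and $\Lambda b_2=1$. By
\eqref{eq:bez},
\begin{equation}\label{eq:Lam}
\Lambda\Delta-2a_2\in\operatorname{span}\{1,f\}.
\end{equation}
So $a_2$ is rational, and similarly $b_2$. Then $a_1$ and $b_1$ are rational by
\eqref{eq:sep}. On the diagonal, \eqref{eq:bez} reads
\begin{equation}\label{eq:square}
\big(a_2(\lambda)-b_2(\lambda)\big)^2=-f'(\lambda).
\end{equation}
We now consider the degree of $f$.
\begin{itemize}
\item If $\deg f=1$, the right-hand side of \eqref{eq:bez} is constant or is a
constant multiple of $(f(\lambda)-f(\infty))(f(\nu)-f(\infty))$. Then
$\Lambda\Delta=0$, and \eqref{eq:Lam} contradicts the assumption on $a_2$.
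\item If $\deg f=2$, one of the two ramification points of $f$ is finite. There
$f'$ has a simple zero or a triple pole, which contradicts \eqref{eq:square}.
\item If $\deg f\ge3$, take distinct points $\lambda_1,\lambda_2,\lambda_3$ in a
generic fiber of $f$. By \eqref{eq:bez}, $a_2(\lambda_i)=b_2(\lambda_j)$ for
$i\ne j$. Hence
$a_2(\lambda_1)=b_2(\lambda_2)=a_2(\lambda_3)=b_2(\lambda_1)$, which again
contradicts \eqref{eq:square}.\qedhere
\end{itemize}
\end{proof}

\begin{teo}\label{thm:FINITE}
If $(M,g)$ is a smooth semi-Riemannian manifold of dimension at most four, then
$D$ is not flat at any point of its domain in $TM$.
\end{teo}
\begin{proof}
Suppose that $D$ is flat at $v_0\in T_{x_0}M$, so that Lemma~\ref{thm:one}
applies. Put $\gamma=\gamma_{v_0}$ and $y_0=\gamma(1)$. We identify vectors with
covectors by means of $g$, and work formally throughout.

\smallskip
\emph{Step 1: the graph of the geodesic flow.} Let $H(v)=\frac12g(v,v)$ and
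\[\Gamma=\big\{(-v,\dot\gamma_v(1))\big\}\subset T^*M\times T^*M=T^*(M\times M).\]
By the first variation formula, the tautological one-form restricts to $\dd H$ on
$\Gamma$. The projection $\Gamma\to M\times M$ has rank $7$ at $v_0$, and its
Jacobian is $D=0$. It is therefore a submersion onto a formal hypersurface
$Z=\{\phi=0\}$ through $(x_0,y_0)$, with $\dd\phi\ne0$.

The tautological form vanishes along the fibers of this submersion, so $H$
descends to a function $\sigma$ on $Z$. Extend $\sigma$ to $M\times M$. Each
covector in $\Gamma$ agrees with $\dd\sigma$ on $TZ$. Comparing dimensions,
$\Gamma$ consists of the covectors $\dd\sigma+\theta\,\dd\phi$ at points of $Z$,
where $\theta$ is a free parameter. Denoting partial gradients by subscripts, we
have
\begin{equation}\label{eq:v}
v=-\sigma_x-\theta\phi_x,\qquad\dot\gamma_v(1)=\sigma_y+\theta\phi_y.
\end{equation}
Each of these two vectors parametrizes $\Gamma$, so $\phi_x$ and $\phi_y$ are
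nonzero at the base point. Both vectors have energy $\sigma$ for all $\theta$.
Hence, on $Z$,
\begin{equation}\label{eq:HJ}
g(\phi_x,\phi_x)=g(\sigma_x,\phi_x)=0,\qquad g(\sigma_x,\sigma_x)=2\sigma,
\end{equation}
and the same holds with $y$ in place of $x$. By Lemma~\ref{thm:one},
$\sigma_0=\sigma(x_0,y_0)\ne0$.

\smallskip
\emph{Step 2: two lightlike geodesics.} The conormal bundle
$N^*Z=\{\theta\,\dd\phi\}$, taken at the point $\dd\phi(x_0,y_0)$, is Lagrangian.
By \eqref{eq:HJ} the Hamiltonians of both factors vanish on it. It is thus
invariant under the geodesic flow of each factor separately. Again by
\eqref{eq:HJ}, $\sigma$ is constant along both flows on $N^*Z$.

Let $c(\lambda)$ and $\tilde c(\mu)$ be the lightlike geodesics with initial
velocities $\phi_x(x_0,y_0)$ and $\phi_y(x_0,y_0)$. Then
$(c(\lambda),\tilde c(\mu))\in Z$, and $\sigma=\sigma_0$ at these points. By the
linearized flows, the tangent space of $N^*Z$ is a Lagrangian space $\mathcal T$
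of pairs $(J,\tilde J)$ of Jacobi fields along $c$ and $\tilde c$. The functions
$g(J,c')$ and $g(\tilde J,\tilde c')$ are constant, since both Hamiltonians vanish
on $N^*Z$. The space $\mathcal T$ contains $(c',0)$, $(0,\tilde c')$, and the
vector $(\lambda c',\mu\tilde c')$ tangent to the fiber of $N^*Z$.

The pairs in $\mathcal T$ with $g(J,c')=g(\tilde J,\tilde c')=0$ project onto an
isotropic subspace $\mathcal L$ of the eight-dimensional space
$\mathcal J(c)\oplus\mathcal J(\tilde c)$. As $TZ$ contains
$c'^\perp\times\tilde c'^\perp$, the evaluation map
\begin{equation}\label{eq:ev}
\mathcal L\to S_\lambda\oplus\tilde S_\mu,\qquad
(J,\tilde J)\mapsto\big(J(\lambda),\tilde J(\mu)\big),
\end{equation}
is onto the sum of the two screens. Hence $\mathcal L$ is Lagrangian and
\eqref{eq:ev} is an isomorphism. The invariance of $\sigma$ shows that the linear
functional
\begin{equation}\label{eq:dsigma}
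(J,\tilde J)\mapsto g\big(\sigma_x,J(\lambda)\big)+g\big(\sigma_y,\tilde J(\mu)\big)
\end{equation}
on $\mathcal L$ does not depend on $(\lambda,\mu)$. Here $\sigma_x$ and $\sigma_y$
are evaluated at $(c(\lambda),\tilde c(\mu))$.

\smallskip
\emph{Step 3: $\mathcal L$ is a graph.} Suppose that $\mathcal L$ contains
$(0,\tilde J)$ with $\tilde J\ne0$. Subtracting multiples of $(c',0)$ and
$(\lambda c',\mu\tilde c')$, we find a representative in $\mathcal T$ whose first
component is the zero Jacobi field. Along this vector, and also along
$(0,\tilde c')$, the first component $(x,\theta\phi_x)$ of a point of $N^*Z$ is
stationary. Put $Z_0=\{y:(x_0,y)\in Z\}$. Then the line $\R\phi_x(x_0,y)$, as a
function of $y\in Z_0$, is stationary at $y_0$ in the directions $\tilde J(0)$ and
$\tilde c'(0)$. These directions are independent, because \eqref{eq:ev} is
injective.

Formula \eqref{eq:v} defines a formal diffeomorphism $(y,\theta)\mapsto v$ from
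$Z_0\times\R$ to $T_{x_0}M$, with $\exp_{x_0}v=y$. Differentiate the identity
$g(v,\phi_x)=0$. We see that the three-dimensional space spanned by $\tilde J(0)$,
$\tilde c'(0)$ and $\partial_\theta$ is mapped into $\phi_x^\perp$, and hence onto
it. Since $v_0\in\phi_x^\perp$, the line $\R\phi_x(x_0,\gamma(t))$ is stationary
at $t=1$. But $\phi_x(x_0,\gamma(t))=-\partial v/\partial\theta$ lies in the
kernel of $\dd\exp_{x_0}(tv_0)$. It is therefore the initial derivative of a
Jacobi field $J_t\in\xi(0)\cap\xi(t)$ along $\gamma$. This contradicts the last
assertion of Lemma~\ref{thm:one}.

Thus $\mathcal L$ is the graph of an isomorphism
$\mathcal J(c)\to\mathcal J(\tilde c)$ which reverses the sign of the symplectic
form. We identify both spaces with $\mathcal L$, and use the form $\omega$ of
$\mathcal J(c)$.

\smallskip
\emph{Step 4: the matrix equation.} The subspaces $a(\lambda)=\{J(\lambda)=0\}$
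and $b(\mu)=\{\tilde J(\mu)=0\}$ are Lagrangian, and they are complementary by
\eqref{eq:ev}. Write the functional \eqref{eq:dsigma} as $\omega(W,\cdot)$, with
$W$ constant. Then $W=U+V$, where $U\in a(\lambda)$ has derivative $\sigma_x$ at
$\lambda$ and $V\in b(\mu)$ has derivative $-\sigma_y$ at $\mu$. Both derivatives
have squared length $2\sigma_0\ne0$. So $W$ lies in neither $a(0)$ nor $b(0)$.

The Lagrangians containing $W$ correspond to the lines of the plane
$W^{\perp_\omega}/\R W$, and at most two of them fail to be transversal to both
$a(0)$ and $b(0)$. We can therefore choose symplectic coordinates in which
$W=(0,w)$ with $w=(1,0)$, while $a(\lambda)$ and $b(\mu)$ are graphs of symmetric
$2\times2$ matrices $A(\lambda)$ and $B(\mu)$. Then $U=(q,Aq)$, $V=-(q,Bq)$ and
$(A-B)q=w$. By \eqref{eq:der}, the derivatives $A'$ and $B'$ are nondegenerate,
and the function $P=w^T(A-B)^{-1}w$ satisfies
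\[\partial_\lambda P=-q^TA'q=-2\sigma_0,\qquad\partial_\mu P=q^TB'q=-2\sigma_0.\]
After invertible affine changes of the two parameters, $P=\lambda-\nu$. Since
$P=(A-B)_{22}/\det(A-B)$, this contradicts Lemma~\ref{thm:algebra}.
\end{proof}

To pass from $TM$ to individual geodesics we stratify the zeros by their order, a
standard device (compare \cite{Bar}). We use Sard's theorem in the following form
\cite[3.4.3]{Fed}: the critical values of a $C^\infty$ map into a manifold $Y$
form a set of Hausdorff dimension at most $\dim Y-1$.

\begin{lem}\label{thm:sard}
Let $\pi:X\to Y$ be a submersion, and let $f$ be a smooth function on $X$ which is
nowhere flat. Then $f|_{\pi^{-1}(y)}$ is nowhere flat for all $y$ outside a meager
set of Hausdorff dimension at most $\dim Y-1$.
\end{lem}
\begin{proof}
Cover $X$ by countably many charts. In each chart, and for each finite set $I$ of
multi-indices, let $X_I$ be the submanifold where the functions
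$\partial^\alpha f$, $\alpha\in I$, vanish and have independent differentials.
Discard the critical values of all the maps $\pi|_{X_I}$. They form a
$\sigma$-compact set of dimension at most $\dim Y-1$, which is therefore meager.

Let $x$ be a zero of $f$ over a remaining point. Let $f_k$ be the first nonzero
homogeneous term of the Taylor series at $x$, of degree $k$. Choose $I$ so that
the differentials $\dd(\partial^\alpha f)(x)$, $\alpha\in I$, form a maximal
independent family among those with $|\alpha|=k-1$. Then $x\in X_I$, and $f_k$ is
invariant under translations by $T_xX_I$. Since $T_xX_I+\ker\dd\pi(x)=T_xX$, the
restriction of $f_k$ to $\ker\dd\pi(x)$ is not zero.
\end{proof}

\begin{teo}\label{thm:AE}
Let $(M,g)$ be a smooth semi-Riemannian manifold of dimension $n\le4$.
\begin{enumerate}
\item[(a)] The conjugate vectors lie in a countable union of smooth hypersurfaces
of $TM$.
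\item[(b)] For all $v\in TM$ outside a meager set of Hausdorff dimension at most
$2n-1$, the conjugate instants of the maximal geodesic $\gamma_v$ are isolated.
\item[(c)] For all $x\in M$ outside a meager set of Hausdorff dimension at most
$n-1$, the conjugate vectors in $T_xM$ lie in a countable union of smooth
hypersurfaces of $T_xM$.
\end{enumerate}
\end{teo}
\begin{proof}
The zeros of a nowhere flat function $f$ lie on the hypersurfaces
$\{\partial^\alpha f=0,\ \dd\partial^\alpha f\ne0\}$, and in one variable they are
isolated. So (a) follows from Theorem~\ref{thm:FINITE}. For (c), apply
Lemma~\ref{thm:sard} to $D$ and the projection to $M$. For (b), the function
$(v,t)\mapsto D(tv)$, $t>0$, is nowhere flat, because $(v,t)\mapsto tv$ is a
submersion. Apply Lemma~\ref{thm:sard} to the projection $(v,t)\mapsto v$.
\end{proof}

\section{Distribution of conjugate points in higher dimension}

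Our examples are assembled from \emph{plane waves}. These are the metrics
\[2\,\dd u\,\dd y_0+G_u(\dd y',\dd y'),\qquad u\in\R,\quad y=(y_0,y')\in\R\times\R^k,\]
where $G_u$ is a smooth curve of nondegenerate symmetric forms on $\R^k$. The
momentum $p=(p_0,p')$ conjugate to $y$ is conserved along geodesics, and
$\dot u=p_0$. We consider unit spacelike geodesics with $p$ near $p_*=(1,0)$.
Their full momentum is $\hat p=(-K_{G_u}(p),p)$, where
\[K_G(p)=\frac{G^{-1}(p',p')-1}{2p_0},\]
and they satisfy $\dd y/\dd u=\nabla K_{G_u}(p)$. For a symmetric matrix $N$ of
order $k+1$, put
\[W_N(p)=\frac1{2p_0}N\big((p',1),(p',1)\big).\]
Between the levels $u_1$ and $u_2$ the coordinate $y$ changes by $\nabla W_N(p)$,
with
\begin{equation}\label{eq:piece}
N=\diag\Big(\int_{u_1}^{u_2}G_u^{-1}\,\dd u,\ u_1-u_2\Big).
\end{equation}
For any $N$, direct differentiation gives
\begin{equation}\label{eq:hess}
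\Hess W_N(p)(\delta p,\delta p)=\frac{N(\zeta,\zeta)}{p_0},\qquad
\zeta=(\delta p',0)-\frac{\delta p_0}{p_0}(p',1).
\end{equation}
Thus $\Hess W_N(p)$ is congruent to $N$ for \emph{every} $p$ with $p_0>0$. This
will let us control an open set of geodesics with one matrix. A plane wave only
produces the block diagonal matrices \eqref{eq:piece}, and we need to produce the
others.

\begin{defin}
A \emph{block} consists of a semi-Riemannian manifold, a unit spacelike geodesic
segment in it called the \emph{axis}, and isometric identifications of
neighborhoods of the two endpoints with open subsets of plane waves. We require
that the axis start with momentum $p_*$. We also require a smooth function $W$
near $p_*$, the \emph{action}, such that each nearby unit geodesic crossing the
initial $u$-level with data $(y,p)$ crosses the final $u$-level with data
$(y+\nabla W(p),p)$.

Let $Q$ be a symmetric matrix of order $k+1$. Let $\gamma_p$ be the geodesic with
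initial data $(y_*+Q(p-p_*),p)$, where $\gamma_{p_*}$ is the axis. The block is
\emph{$Q$-free} if the map $(t,p)\mapsto\gamma_p(t)$ is nonsingular at every point
of the axis.
\end{defin}

Two blocks can be concatenated if the plane waves at the adjacent ends agree up to
a translation. Indeed, pull back the metrics by Fermi coordinates along the
slightly prolonged axes, with parallel frames that match at the junction. This
gives a smooth metric on a thin tube, even if the original axes have
self-intersections. Actions add under concatenation. If the first block is
$Q$-free with action $W$, and the second is $(Q+\Hess W(p_*))$-free, then the
concatenation is $Q$-free. We may add any affine function to an action, by
translating $y$ at the final end.

We first construct blocks in which geodesics are reflected by a smooth barrier.
The barrier is found by Abel inversion.

\begin{lem}\label{thm:abel}
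Let $T$ be a smooth function near $E_0>0$ with $T(E_0)>0$. For every small
$\delta>0$ there is a smooth function
$U:\left]-\infty,r_1\right[\to\left[0,E_0+\delta\right[$, onto this interval, such
that $U(r)=0$ for $r\le0$, $U'(r)>0$ for $r>0$, and
\[\int_0^{U^{-1}(E)}\frac{\dd r}{\sqrt{E-U(r)}}=T(E)\qquad\text{for }|E-E_0|<\delta.\]
\end{lem}
\begin{proof}
Put $I\psi(E)=\int_0^E\psi(s)(E-s)^{-1/2}\,\dd s$, so that
$I^2\psi(E)=\pi\int_0^E\psi$. Take a smooth unbounded function $U_*$ that vanishes
for $r\le0$ and has positive derivative for $r>0$. Let $\psi_*$ be the derivative
of its inverse. Choose $c>0$ so small that the smooth function $T_1=T-cI\psi_*$ is
positive at $E_0$. Let $\chi$ be a smooth nondecreasing function, equal to $0$ for
$E\le E_0-2\delta$ and to $1$ for $E\ge E_0-\delta$. On
$\left]0,E_0+\delta\right[$ set
\[\psi=c\psi_*+\pi^{-1}I(\chi'T_1)+\pi^{-1}I(\chi T_1').\]
For small $\delta$ the second term is nonnegative. The third is $O(\sqrt\delta)$
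and vanishes for $E\le E_0-2\delta$. Hence $\psi>0$ for small $\delta$. Moreover
$I\psi=cI\psi_*+\chi T_1$, which equals $T$ for $|E-E_0|<\delta$. Let $U$ be the
inverse of $E\mapsto\int_0^E\psi$, extended by zero. It is smooth, since
$U(r)=U_*(r/c)$ near $r=0$.
\end{proof}

Let $G$ be constant, so that $\eta=2\,\dd u\,\dd y_0+G$ is flat. We say that
$e\in\R^{k+2}$ is \emph{admissible of sign} $\varepsilon=\pm1$ for $G$ if
$\hat p_*(e)\ne0$ and
\[\eta(e,e)>\hat p_*(e)^2\quad(\varepsilon=1),\qquad\eta(e,e)<0\quad(\varepsilon=-1).\]
Put $\ell_e(p)=(\hat p-\hat p_*)(e)$ and $b_e=\nabla\ell_e(p_*)$.

\begin{lem}\label{thm:mirror}
Let $e$ be admissible of sign $\varepsilon$ for $G$. For every $L>0$ and every
smooth function $f$ with $f(0)=f'(0)=0$, there is a block with both ends in the
flat metric $\eta$ and with action $f\circ\ell_e+LK_G$. The length of its axis is
at most $CL$, where $C$ depends only on $e$ and $G$.

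Suppose in addition that $Q$ is nondegenerate, and that $P=Q^{-1}(b_e,b_e)$ and
$\kappa\in\R$ satisfy
\begin{equation}\label{eq:free}
\varepsilon P>0,\qquad1+\kappa P<0.
\end{equation}
Then there is $\delta>0$, independent of $f$, such that the block is $Q'$-free
whenever $|Q'-Q|$, $|f''(0)-\kappa|$ and $L$ are less than $\delta$.
\end{lem}
\begin{proof}
Rescaling $e$, and $f$ and $\kappa$ accordingly, we may assume that
$\eta(e,e)=\varepsilon$ and $\rho_*=\varepsilon\hat p_*(e)>0$. If $\varepsilon=1$,
then $\rho_*<1$. Write the vector dual to $\hat p$ as $X+\rho e$ with $X\perp e$,
so that $\ell_e=\varepsilon(\rho-\rho_*)$. The axis starts at the origin. Let $r$
be the affine function with $\dd r(e)=1$ and $\dd r|_{e^\perp}=0$ which vanishes
at the point of the axis where $u=L/3$.

Define $\Theta$ near $\rho_*$ by
\[\rho\,\Theta(\rho)=\tfrac13\rho_*L-f'\big(\varepsilon(\rho-\rho_*)\big),\]
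so that $\Theta(\rho_*)=L/3$. Apply Lemma~\ref{thm:abel} with $E_0=\rho_*^2$ and
$2T(\rho^2)=\Theta(\rho)$, taking $U<1$ if $\varepsilon=1$. Consider the metric
$(1-\varepsilon U(r))\eta$. Its unit spacelike geodesics are the reparametrized
trajectories of the Hamiltonian $\frac12(\eta^{-1}+\varepsilon U)$ at energy
$\frac12$. The one entering $\{r>0\}$ at a point $x$ with momentum $p$ is
\begin{equation}\label{eq:traj}
\tau\mapsto x+\tau X+r(\tau,\rho)e,\qquad\ddot r=-\tfrac12U'(r),\quad\dot r^2+U(r)=\rho^2.
\end{equation}
It turns once, and returns to $\{r=0\}$ at the point $x+\Theta X$ with velocity
$X-\rho e$. The element of arc length is $(1-\varepsilon U)\,\dd\tau$.

On the outgoing side, identify $\{r<0\}$ with a subset of flat space by the
reflection in $\{r=0\}$ followed by the translation by $\frac13\rho_*Le$. The
outgoing line then has velocity $X+\rho e$ and starts at
\[x+\Theta X+\tfrac13\rho_*Le=x+\Theta\,(X+\rho e)+f'(\ell_e)e.\]
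It is the incoming line translated by $f'(\ell_e)e$. At a fixed level of $u$, this
translation changes $y$ by $\nabla(f\circ\ell_e)$. The axis emerges at $u=2L/3$,
and we end it at $u=L$. This proves the first assertion.

For the second, the matrices $Q$ and $Q+\kappa\,b_e\otimes b_e$ are nondegenerate.
So for small $\delta$ there is no singular point on the two flat parts of the
axis. Let $x(p)$ be the point where $\gamma_p$ enters $\{r>0\}$. For variations
$\delta_1,\delta_2$ of $p$ at $p_*$, put
\[Q_\tau(\delta_1,\delta_2)=\eta(\delta_1x+\tau\delta_1X,\delta_2X).\]
Since $\delta_2\hat p$ annihilates the velocity of the axis, we have
$Q_0=Q'+\frac L3\Hess K_G(p_*)$. Hence $Q_\tau=Q+O(\delta)$ for $0\le\tau\le L/3$,
uniformly in $f$. Put $P_\tau=Q_\tau^{-1}(b_e,b_e)$ and
$\vartheta=\rho r_\rho/\dot r$.

Modulo the velocity, the variation of \eqref{eq:traj} is
$\delta_1x+\tau\delta_1X-(r_\rho/\dot r)(\delta_1\rho)X\in e^\perp$. The vectors
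$\delta_2X$ fill $e^\perp$, and $\eta(X,\delta_2X)=-\varepsilon\rho\,\delta_2\rho$.
Pairing the variation with $\delta_2X$ therefore gives the form
$Q_\tau+\varepsilon\vartheta\,b_e\otimes b_e$. So the Jacobian of \eqref{eq:traj}
in $(\tau,p)$ is a nonzero multiple of
\[\dot r\,(1+\varepsilon\vartheta P_\tau)=\dot r+\varepsilon\rho r_\rho P_\tau.\]
The second expression is valid at the turning point by continuity.

Differentiating $\dot r^2+U=\rho^2$ in $\rho$ gives
$\dot r\dot r_\rho-\ddot rr_\rho=\rho$. Thus $r_\rho\ne0$ at the turning point,
and the Jacobian is nonzero there. Elsewhere $\dot\vartheta=\rho^2/\dot r^2>0$.
Before the turning point, $\vartheta\ge\vartheta(0)=0$, and
$1+\varepsilon\vartheta P_\tau\ge1$. Differentiating $r(\Theta(\rho),\rho)=0$
shows that the final value of $\vartheta$ is
$-\rho_*\Theta'(\rho_*)=\varepsilon f''(0)+L/3$. After the turning point we
therefore have, for small $\delta$,
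\[1+\varepsilon\vartheta P_\tau\le1+\big(f''(0)+\varepsilon L/3\big)P_\tau<0.\qedhere\]
\end{proof}

\begin{prop}\label{thm:join}
Consider two germs of plane waves, each along a level of $u$, whose forms $G_u$
have the same signature and are not negative definite. Let $N_0,N_1$ be
nondegenerate symmetric matrices of order $k+1$ with the same index. Then there is
a block with these germs at its ends, with arbitrarily short axis and with action
$W_{N_1}-W_{N_0}$, which is $\Hess W_{N_0}(p_*)$-free.
\end{prop}
\begin{proof}
Fix $G$ of the given signature. Put $G_+=G$, $G_-=G/2$, $K_\pm=K_{G_\pm}$ and
$\hat p_\pm=(-K_\pm,p)$. Both $\hat p_\pm$ equal $\hat p_*=(\frac12,1,0)$ at
$p_*$. For $e=(e_u,e_0,e')$ and either metric we have
\[\hat p_*(e)=e_0+\tfrac12e_u,\qquad b_e=(b_0,b')=\big(e_0-\tfrac12e_u,e'\big),\]
and the squared length of $e$ is $\hat p_*(e)^2-b_0^2+G_\pm(b',b')$. The open set
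\[O=\big\{b:\tfrac12G(b',b')<b_0^2<G(b',b')\big\}\]
is not empty. Let $\mathcal E$ be the open set of vectors that are admissible of
sign $+1$ for $G_+$ and of sign $-1$ for $G_-$. Taking $\hat p_*(e)$ small and
nonzero, we see that each $b\in O$ equals $b_e$ for some $e\in\mathcal E$. We
shall use the elementary fact that the $i$-th powers of the linear forms in a
nonempty open set span all homogeneous polynomials of degree $i$.

\smallskip
\emph{Step 1: polynomials.} Let $\mathcal R_\pm$ be the algebra of functions of
$p$ that are polynomials in $\hat p_\pm$. Both algebras contain the polynomials in
$p$. The identity
\[\frac1{2p_0}=K_--2K_+\]
shows that $W_N\in\mathcal R_++\mathcal R_-$ for every $N$.

Suppose that $\Phi\in\mathcal R_++\mathcal R_-$ has zero two-jet at $p_*$. We
claim that
\begin{equation}\label{eq:cubic}
\Phi=\Phi_+(\hat p_+-\hat p_*)+\Phi_-(\hat p_--\hat p_*),
\end{equation}
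where $\Phi_\pm$ are polynomials with no terms of degree less than three. By
moving a Taylor polynomial from one summand of $\Phi$ to the other, we may assume
that each summand has zero two-jet. The components $(z_u,z_0,z')$ of
$\hat p_\pm-\hat p_*$ satisfy
\[2z_u=-z_0-2z_uz_0-G_\pm^{-1}(z',z').\]
Repeated substitution removes $z_u$ from the terms of degree at most two. What
remains in those degrees is the two-jet, which is zero. This proves the claim.

Let $\mathcal R_0$ be the span of the $W_N$ and of the polynomials of degree at
most two in $\hat p_+$ or in $\hat p_-$. It is finite-dimensional. Hence there is
$d\ge3$ such that we can take $\deg\Phi_\pm\le d$ in \eqref{eq:cubic} whenever
$\Phi\in\mathcal R_0$ has zero two-jet.

\smallskip
\emph{Step 2: a chain of matrices.} We claim that there is a finite chain
$Q^0,\dots,Q^J$ of nondegenerate matrices from $\Hess W_{N_0}(p_*)$ to
$\Hess W_{N_1}(p_*)$ such that
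\begin{gather*}
Q^j=Q^{j-1}+\kappa_j\,b^j\otimes b^j,\qquad b^j\in O,\\
P_j=(Q^{j-1})^{-1}(b^j,b^j)\ne0,\qquad1+\kappa_jP_j>0.
\end{gather*}
Indeed, for any nondegenerate $Q$, the squares of the vectors $b\in O$ with
$Q^{-1}(b,b)\ne0$ contain a basis of the symmetric matrices. So any two matrices
close enough to $Q$ are joined by such a chain. The nondegenerate matrices of a
given index form a connected set, and the claim follows from \eqref{eq:hess}.

Choose $e^j\in\mathcal E$ with $b_{e^j}=b^j$. After appending steps with
$\kappa_j=0$, we may assume that the polynomials $z\mapsto z(e^j)^i$ span the
homogeneous polynomials of degree $i$, for $2\le i\le d$. In particular, the
$b^j\otimes b^j$ span the symmetric matrices.

Let $\varepsilon_j$ be the sign of $P_j$. Write $\kappa_j=\kappa_j^++\kappa_j^-$
with $1+\kappa_j^{\varepsilon_j}P_j<0$. We perform the $j$-th step in two halves,
using first $\kappa_j^{\varepsilon_j}$ and then $\kappa_j^{-\varepsilon_j}$. The
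first half satisfies \eqref{eq:free} with sign $\varepsilon_j$. It replaces $P_j$
by $P_j'=P_j/(1+\kappa_j^{\varepsilon_j}P_j)$, which has the opposite sign, and
\[1+\kappa_j^{-\varepsilon_j}P_j'=\frac{1+\kappa_jP_j}{1+\kappa_j^{\varepsilon_j}P_j}<0.\]
So the second half satisfies \eqref{eq:free} with sign $-\varepsilon_j$.

\smallskip
\emph{Step 3: assembly.} For each half step take the block of
Lemma~\ref{thm:mirror} with data $G_\pm$, $e^j$, $L$ and a polynomial $f_j^\pm$
still to be chosen. Before, between and after these blocks, insert plane wave
pieces of $u$-length $L$ that join the required germs smoothly. In these pieces
$G_u$ can be kept in a compact set of nondegenerate forms independent of small
$L$. The total action is
\[\sum_{j,\pm}f_j^\pm\big((\hat p_\pm-\hat p_*)(e^j)\big)+W_{N(L)},\]
where $N(L)=O(L)$ does not depend on the $f_j^\pm$.

Start with $f_j^\pm(t)=\frac12\kappa_j^\pm t^2$. Change the $\kappa_j^+$ by $O(L)$
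so that the total action has the same Hessian at $p_*$ as $W_{N_1}-W_{N_0}$. After
an affine correction, the difference of the two functions lies in $\mathcal R_0$
and has zero two-jet. By \eqref{eq:cubic} and the choice of the $e^j$, it is
cancelled exactly by adding terms of degrees $3,\dots,d$ to the $f_j^\pm$.

These terms do not change any Hessian at $p_*$. The matrix carried into each piece
therefore differs by $O(L)$ from the corresponding nondegenerate matrix of Step 2.
For small $L$, the plane wave pieces are free by \eqref{eq:piece}, and the others
by Lemma~\ref{thm:mirror}. The axis has length $O(L)$.
\end{proof}

The last ingredient is a solution of \eqref{eq:main} in order three. For
$z,z'\in\R$ and $s,t\in\left]0,\pi/2\right[$, put $w=(0,-z,z')$ and
\begin{equation}\label{eq:AB}
\begin{aligned}
A&=\begin{pmatrix}-\cos s&-\sin s&0\\-\sin s&\cos s-z/\sin s&0\\0&0&-\cos s\end{pmatrix},\\
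B&=\begin{pmatrix}-\cos t&0&-\sin t\\0&-\cos t&0\\-\sin t&0&\cos t-z'/\sin t\end{pmatrix}.
\end{aligned}
\end{equation}
When $z,z'>0$ we regard $A$ as a function of $u_1=z\sin s$, and $B$ as a function
of $u_2=z'\sin t$.

\begin{lem}\label{thm:solution}
For $z,z'>0$, the matrix
\[N^0(u_1,u_2)=\begin{pmatrix}B(u_2)-A(u_1)&w\\w^T&u_1-u_2\end{pmatrix}\]
is singular for all $(u_1,u_2)$. Near $s=t=\pi/4$ the following hold:
\begin{enumerate}
\item if $(z,z')=(3,2)$, then $A'$ and $B'$ are positive definite and $B-A$ has
signature $(2,1)$;
\item if $(z,z')=(\frac13,\frac12)$, then $A'$ and $B'$ have signature $(2,1)$ and
$B-A$ has signature $(1,2)$.
\end{enumerate}
\end{lem}
\begin{proof}
For $q=(\cos s+\cos t,\sin s,\sin t)$ we have $(B-A)q=(0,z,-z')=-w$ and
$w\cdot q=u_2-u_1$. So $(q,1)\in\ker N^0$.

The matrix $\dd A/\dd s$ is the direct sum of $(\sin s)$ and of a $2\times2$
matrix with first entry $\sin s$ and determinant $z\cot s-1$. The analogous
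statement holds for $B$. At $s=t=\pi/4$, the first diagonal entry of $B-A$ is
zero, so $B-A$ is not definite, and $\det(B-A)=(z'-z)/\sqrt2$. The signatures
follow.
\end{proof}

We can now prove the main result of this section.

\begin{teo}\label{thm:OPEN}
Let $(M,g)$ be a semi-Riemannian manifold of dimension $n$ with $g$ indefinite.
Let $\Omega\subset M$ be open and nonempty, and let $F\subset\left]0,1\right[$ be
compact.
\begin{enumerate}
\item[(a)] If $n\ge5$, there are smooth metrics $\tilde g$, arbitrarily
$C^1$-close to $g$ and equal to $g$ outside a compact subset of $\Omega$, with the
following property. There is a nonempty open set $\mathcal U\subset TM$ such that,
for every $v\in\mathcal U$, the $\tilde g$-geodesic $\gamma_v$ is defined on
$[0,1]$, and its set of conjugate instants in $\left]0,1\right]$ is the image of
$F$ under an increasing affine map. For some $v\in\mathcal U$ this set is $F$
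itself.
\item[(b)] If $n\ge3$, the same holds with $\mathcal U$ an open subset of
$TM|_\Sigma$, for some hypersurface $\Sigma\subset\Omega$.
\end{enumerate}
\end{teo}
\begin{proof}
We first build models of signatures $(4,1)$, $(3,2)$ and $(2,1)$. Choose
$c\in\left]0,1\right[$ with $F\subset\left]c,1\right[$. Choose a smooth function
$\chi:\R\to[0,1]$ with zero set $F$, equal to $1$ outside $\left]c,1\right[$ (see
\cite[Section~3]{PT}). Fix a small $\Lambda>0$, and then $h_0>0$ with
$h_0<\Lambda$ and $h_0\max|\chi'|<\Lambda/2$.

\smallskip
\emph{The models for} (a). Let $k=3$, and take either case of
Lemma~\ref{thm:solution}. Put $u_a=z/\sqrt2$ and $u_b=z'/\sqrt2$. The model
consists of an initial plane wave, a block and a final plane wave. The two waves
are given by
\begin{align*}
G_u^{-1}&=A'(u),&&u_a-\Lambda\le u\le u_a,\\
G_u^{-1}&=\tfrac{\dd}{\dd u}B\big(u+h(u)\big),&&u_b\le u\le u_b+\Lambda.
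\end{align*}
Here $h(u)=h_0\chi\big(t_*+(u-u_b)/\Lambda\big)$, and $t_*\in\left]0,c\right[$
will be fixed shortly. Whatever $t_*$ is, we have $|h'|<\frac12$, and $h=h_0$ near
$u_b$. Put
\[N(u_1,u)=\begin{pmatrix}B(u+h(u))-A(u_1)&w\\w^T&u_1-u\end{pmatrix}.\]
This is $N^0(u_1,u+h(u))$ with $h(u)$ added to its last entry. By
Lemma~\ref{thm:solution} it is congruent to
\begin{equation}\label{eq:congr}
\diag\big(B(u+h(u))-A(u_1),\ h(u)\big).
\end{equation}
Let $\bar u=u_a-c\Lambda/2$, and set
\[N_0=\diag\big(A(u_a)-A(\bar u),\ \bar u-u_a\big),\qquad N_1=N(\bar u,u_b).\]
Both matrices are nondegenerate. Both have index one in the first case of
Lemma~\ref{thm:solution}, and index two in the second. Neither they nor the germs
at $u_a$ and $u_b$ depend on $t_*$. Join the two waves by a block from
Proposition~\ref{thm:join} whose axis has length $l<c\Lambda/2$, and now set
$t_*=c/2+l/\Lambda$.

Let $\gamma:[0,1]\to M$ be the geodesic of speed $\Lambda$ in the model which
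starts at the level $\bar u$ and contains the axis. It enters the final wave at
the instant $t_*$, and from then on $h(u(\gamma(t)))=h_0\chi(t)$.

Consider any geodesic close to $\gamma$, starting at a level $u_1$. It has no
conjugate instant in the initial wave, because there the matrices \eqref{eq:piece}
are nondegenerate when $\Lambda$ is small. It has none in the block, because
$\gamma$ has none by freeness, and this is an open condition. The total action
from the level $u_1$ to a level $u$ of the final wave is $W_{N(u_1,u)}$. The point
at that level is conjugate to the initial point exactly when
$\partial y/\partial p=\Hess W_{N(u_1,u)}(p)$ is singular. By \eqref{eq:hess} and
\eqref{eq:congr}, this means that $h(u)=0$. In the final wave $u$ is an increasing
affine function of the parameter. So the conjugate instants form the image of $F$
under an affine map, which is the identity for $\gamma$ and is close to the
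identity for nearby geodesics. This gives models of signatures $(4,1)$ and
$(3,2)$.

\smallskip
\emph{The model for} (b). Let $k=1$, $u_a=0$ and $u_b=1$. Take $G_u=1$ in the
initial wave and $G_u^{-1}=u^{-2}+h'(u)>0$ in the final one, with $h$ and $\bar u$
as above. Put
\[N(u)=\begin{pmatrix}h(u)-1/u&1\\1&-u\end{pmatrix},\qquad\det N(u)=-u\,h(u).\]
The matrices $N_0=\diag(-\bar u,\bar u)$ and $N_1=N(1)$ are nondegenerate of index
one. The preceding argument applies to the geodesics close to $\gamma$ which start
on $\Sigma=\{u=\bar u\}$. This gives a model of signature $(2,1)$.

\smallskip
\emph{Insertion in $M$.} Replacing $g$ by $-g$ if necessary, we may assume that
$g$ has signature $(a,b)$ with $a\ge b\ge1$. If $n\ge5$, then either $a\ge4$, or
$a=3$ and $b\ge2$. If $n\ge3$, then $a\ge2$. So the product of a suitable model
with a flat space has signature $(a,b)$. Neither taking this product nor
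multiplying the metric by a positive constant changes conjugate instants.

Scale the model metric $g_1$ so that $\gamma$ has the length of a short embedded
spacelike $g$-geodesic in $\Omega$. Identify neighborhoods of the two geodesics,
slightly prolonged, by Fermi coordinates $(x_0,x')$. Then $g_1-g$ vanishes to
second order along $\{x'=0\}$. Set
\[\tilde g=g+\chi_1(x_0)\,\chi_2(x'/\delta)\,(g_1-g),\]
where $\chi_1$ and $\chi_2$ are cutoff functions equal to $1$ near the segment and
near $0$ respectively. Then $\|\tilde g-g\|_{C^1}=O(\delta)$, and $\tilde g=g_1$
in a neighborhood of $\gamma$.
\end{proof}

Combining Theorems~\ref{thm:AE} and~\ref{thm:OPEN} with the classical Riemannian
case, we obtain the answer to the question of the Introduction.

\begin{cor}
Conjugate points are isolated along almost every geodesic of every smooth
semi-Riemannian manifold of signature $(a,b)$ if and only if $ab=0$ or
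$a+b\le4$.\qed
\end{cor}

\section{Final remarks}

\begin{rem}
Take $F$ to be an interval. Theorem~\ref{thm:OPEN}(a) shows that all three
conclusions of Theorem~\ref{thm:AE} fail for $n\ge5$. Theorem~\ref{thm:OPEN}(b)
shows that the bounds $2n-1$ and $n-1$ are attained for $n=3,4$. In particular,
there is a Lorentzian three-manifold in which $\exp_x$ is singular on an open
subset of $T_xM$ for every $x$ in a hypersurface. If we start from Minkowski
space, all these examples are globally hyperbolic and flat outside a compact set.
\end{rem}

\begin{rem}
In dimension three, Theorem~\ref{thm:FINITE} follows from Lemma~\ref{thm:one},
which concerns a single geodesic. That argument cannot settle dimension four. For
$z=z'=0$, the matrices \eqref{eq:AB} satisfy $\det(B-A)=0$ identically in $(s,t)$,
and their derivatives have the signature $(2,1)$ of the screen of a spacelike
geodesic in a four-dimensional spacetime. The obstruction appears only when the
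neighboring geodesics are taken into account.
\end{rem}

\begin{rem}
By Theorem~\ref{thm:AE}(b), almost every geodesic segment in dimension at most
four has finitely many conjugate instants. Its Maslov index is therefore a finite
sum of local contributions, with no assumption of analyticity or genericity on the
metric. We do not claim that these instants are nondegenerate in the sense of
\cite{MPT}. We also leave open whether the metrics of Theorem~\ref{thm:OPEN}(a)
have analogues that satisfy the vacuum Einstein equations.
\end{rem}

\end{document}
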